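\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\ev}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\fall}{fall}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}

\title{The graph of Sinai's walk on exponential time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional law of the iterated logarithm for the graph of a one-dimensional random walk in random environment, seen jointly as a closed set and as an occupation measure. The potential only needs to be attracted to a strictly stable law that takes both signs. The limit points are described by three geometric rules and one integral inequality. We also show that the theorem of Cheliotis and Vir\'ag, proved under an exponential moment assumption, holds if and only if the increments of the potential have mean zero and variance one.
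\end{abstract}

\section{Introduction}

Let $(p_k)_{k\in\mathbb Z}$ be i.i.d.\ with values in $(0,1)$. Given these numbers, let $S$ be the Markov chain that starts at $0$ and steps from $k$ to $k+1$ with probability $p_k$, and to $k-1$ otherwise. We write $\PP$ for the joint law of the environment and the walk. The \emph{potential} $V$ is defined by
\[
V(0)=0,\qquad V(k)-V(k-1)=\xi_k:=\log\frac{1-p_k}{p_k}.
\]
When $\xi_1$ is centered with finite positive variance, $S$ is Sinai's walk, and $S(n)$ is typically of order $\log^2n$; see \citet{Si}.

Which shapes does the path $t\mapsto S(e^{at})$ take, after rescaling, for arbitrarily large $a$? \citet{CV} answered this question for the occupation measure of the graph. Their proof couples $V$ with Brownian motion and assumes that $|\xi_1|$ has an exponential moment. The occupation measure records where the walk rests, but not where it goes. In particular, their theorem does not contain the upper bound in the one-point law of the iterated logarithm of \citet{HS}, a law that \citet{Sg} extended to asymptotically stable potentials. In this paper we find the limit points of the graph itself, jointly with its occupation measure, for all such potentials.

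Our only assumption is that, for some constants $b_n>0$,
\begin{equation}\label{hyp}
V(n)/b_n\ \text{converges in law to a random variable that takes both signs.}
\end{equation}
The limit is then $X(1)$, where $X$ is a strictly stable L\'evy process of index $\alpha\in(0,2]$. There is an integer-valued function $N$, regularly varying with index $\alpha$, such that $V(\lfloor N(a)\,\cdot\,\rfloor)/a$ converges in law to $X$ in the Skorokhod topology [\citet{Sk}]. For Sinai's walk with $\ev\xi_1^2=\sigma^2$, we take $N(a)\sim a^2/\sigma^2$, so that $X$ is standard Brownian motion. Put
\[
\phi(a):=N(a)\log\log a,\qquad Y_a(t):=\frac{S(\lfloor e^{at}\rfloor)}{\phi(a)},\quad t\ge0.
\]

Let $\Gamma_a$ be the closure of the graph of $Y_a$, and let $\mu_a$ be the image of Lebesgue measure under $t\mapsto(t,Y_a(t))$. The pair $(\Gamma_a,\mu_a)$ belongs to the space $\mathcal X$ of pairs made of a closed subset of $[0,\infty)\times\R$ and a measure on $[0,\infty)\times\R$ whose time marginal is at most Lebesgue measure. For measures we use vague convergence. For sets we use Kuratowski convergence, the local form of Hausdorff convergence: $\Gamma_n\to\Gamma$ if each point of $\Gamma$ is a limit of points $z_n\in\Gamma_n$, and all accumulation points of such sequences lie in $\Gamma$. The space $\mathcal X$ is compact and metrizable.

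A \emph{band} is a closed set $\Gamma\subset[0,\infty)\times\R$, bounded over bounded time intervals, whose sections $\Gamma(t)=[l(t),r(t)]$ are nonempty intervals, with $\Gamma(0)=\{0\}$. The union of its sections over a time interval is an interval. Its \emph{range} is $R(t):=\bigcup_{s\le t}\Gamma(s)$. A level $x$ is \emph{crossed downward by time $s$} if $r(s_1)>x>l(s_2)$ for some $s_1<s_2\le s$. It is \emph{crossed upward by time $s$} if $l(s_1)<x<r(s_2)$ for some such $s_1,s_2$.

A \emph{pattern} is a band $\Gamma$ together with a measure $\mu$ on $\Gamma$ whose time marginal is Lebesgue measure, such that for all $s<t$:
\begin{itemize}
\item[(P1)] $l(t)$ is not crossed downward by time $s$, and $r(t)$ is not crossed upward by time $s$.
\item[(P2)] $\Gamma(t)$ contains an endpoint of $R(t)$.
\item[(P3)] If $(t,x)\in\supp\mu$ and $x\in\inter R(s)$, then over the time interval $(s,t)$ the measure $\mu$ is carried by the level $x$, and the sections of $\Gamma$ are nondecreasing for inclusion.
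\end{itemize}
In words, an obstacle that has been passed cannot later stop the walk in the same direction. The walk stays in touch with the frontier of its range. When it changes its resting place, it moves to new territory.

The cost of a band involves three constants. For a function $f$ on $[0,t]$, let
\[
\rise_tf:=\sup_{0\le u\le v\le t}\bigl(f(v)-f(u)\bigr),\qquad \fall_tf:=\rise_t(-f),\qquad \osc_tf:=\max\{\rise_tf,\fall_tf\}.
\]
Define $\kappa_+$, $\kappa_-$ and $\lambda$ as the limits, for $t\to\infty$, of
\[
-\frac1t\log\PP(\rise_tX<1),\qquad-\frac1t\log\PP(\fall_tX<1),\qquad-\frac1t\log\PP(\osc_tX<1).
\]
We will see that $0<\kappa_\pm<\lambda<\infty$, and that for Brownian motion $\kappa_\pm=\pi^2/8$ and $\lambda=\pi^2/2$. Let $c_\Gamma(x):=\lambda$ if $x$ is ever crossed toward the origin, that is, downward for $x>0$ and upward for $x<0$. Otherwise let $c_\Gamma(x)$ be $\kappa_+$ or $\kappa_-$ according to the sign of $x$. Set
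\[
J(\Gamma):=\int_\R\frac{c_\Gamma(x)}{\tau(x)^\alpha}\,dx,\qquad\text{where }\tau(x):=\inf\{t:x\in\Gamma(t)\}\in[0,\infty].
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}. Almost surely, the set of limit points of $(\Gamma_a,\mu_a)$ as $a\to\infty$ is
\[
\mathcal K:=\{(\Gamma,\mu):(\Gamma,\mu)\text{ is a pattern and }J(\Gamma)\le1\}.
\]
In particular, every sequence $a_n\to\infty$ has a subsequence along which $(\Gamma_a,\mu_a)$ converges to an element of $\mathcal K$.
\end{theorem}

As an example, let $\Gamma(t)=\{0\}$ for $t<1$ and $\Gamma(t)=[0,1/\lambda]$ for $t\ge1$, and let $\mu$ be carried by the time axis. This pair belongs to $\mathcal K$. The graph fills a half-strip, while its occupation measure is that of the zero function.

Forgetting the graph, we obtain the stable version of the result of \citet{CV}. As in their paper, let $\mathcal M$ be the set of measures with Lebesgue time marginal whose support lies in the closure of the graphs of $f$ and $-g$, for some nondecreasing $f,g\ge0$. Take $f,g$ minimal and left continuous, with $f(0)=g(0)=0$. Let $s_-$ and $s_+$ be the suprema of the times at which $\supp\mu$ meets $\{x\le0\}$ and $\{x\ge0\}$, respectively, and put
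\[
I(\mu):=\lambda\int_{[0,s_-)}\frac{df(t)}{t^\alpha}+\kappa_+\int_{[s_-,\infty)}\frac{df(t)}{t^\alpha}+\lambda\int_{[0,s_+)}\frac{dg(t)}{t^\alpha}+\kappa_-\int_{[s_+,\infty)}\frac{dg(t)}{t^\alpha}.
\]

\begin{corollary}\label{occ}
Assume \eqref{hyp}. Almost surely, the set of limit points of $\mu_a$ as $a\to\infty$ is $\{\mu\in\mathcal M:I(\mu)\le1\}$.
\end{corollary}

Write $\mathcal K_0$ for this set in the Brownian case. Theorem 1 of \citet{CV} is Corollary \ref{occ} for a centered $\xi_1$ with variance one and an exponential moment. Here is the exact range of validity of their statement.

\begin{theorem}\label{iff}
Let the common law of the $p_k$ on $(0,1)$ be arbitrary. The occupation measures of the graphs of $t\mapsto S(\lfloor e^{at}\rfloor)/(a^2\log\log a)$ almost surely have $\mathcal K_0$ as their set of limit points if and only if $\ev\xi_1=0$ and $\ev\xi_1^2=1$.
\end{theorem}

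Since Theorem \ref{main} controls the graph, it also gives laws for extreme values.

\begin{corollary}\label{ext}
Assume \eqref{hyp}. Almost surely, the set of limit points of
\[
\frac1{\phi(\log n)}\Bigl(\max_{k\le n}S(k),\,-\min_{k\le n}S(k)\Bigr)
\]
is the nonconvex set $\{(x,y)\in[0,\infty)^2:\min(\kappa_+x+\lambda y,\ \lambda x+\kappa_-y)\le1\}$.
\end{corollary}

The two projections of this set give the one-point laws of \citet{HS} and \citet{Sg}. Its diagonal shows that for Sinai's walk
\[
\limsup_{n\to\infty}\frac{\min\{\max_{k\le n}S(k),\,-\min_{k\le n}S(k)\}}{\log^2n\,\log\log\log n}=\frac8{5\pi^2\sigma^2}\qquad\text{a.s.}
\]

\begin{remark}
Two ideas used here are due to \citet{CV}. One is that a potential with no large rise and no unbounded fall is in effect confined to a strip. The other is to prove the lower bound by building a potential that fills with water in a prescribed way. The constants $\kappa_\pm$ are those of \citet{Sg}. We use no strong approximation and no localization theorem. Outside \eqref{hyp}, we prove nothing beyond Theorem \ref{iff}.
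\end{remark}

\subsection*{Orientation}
Section \ref{s.rules} lists some rules that the walk eventually obeys. We use them in Section \ref{s.upper} to bound the cost of a limit point, and in Section \ref{s.shape} to show that it is a pattern. Section \ref{s.lower} constructs potentials that force the walk to draw a given picture. The results above are deduced in Section \ref{s.limit}. The estimates on the potential and an approximation lemma are deferred to Sections \ref{s.conf} and \ref{s.approx}.

\section{The walk in its potential}\label{s.rules}

The \emph{edge} $k$ joins the sites $k$ and $k+1$. The walk is reversible, with conductance $e^{-V(k)}$ on this edge. Step $n$ is the move from $S(n-1)$ to $S(n)$. The \emph{mirror image} of a statement is obtained by exchanging left and right.

Given $a$, let $A$ be the least power of $2$ with $A\ge a$, and let $L:=\log^2A$. The \emph{window} is $[-A^3,A^3]$. Under \eqref{hyp} we have $\phi(a)=o(A^3)$. The \emph{checkpoints} are the times $0$ and $2^i$ for $0\le i\le A^2$. A \emph{marked time} is the first visit to a given site of the window at or after a given checkpoint. Thus a site of the window that is visited at a time $n\le2^{A^2}$ is also visited at a marked time in $[n/2,n]$.

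The next lemma is an almost sure form of standard estimates; compare \citet{Go}. Call a step \emph{low} if the edge $b$ that it crosses satisfies $V(b)\le V(i)+L$ for every edge $i$ crossed earlier.

\begin{lemma}\label{rules}
In any environment, almost surely for all large $a$, the following statements and their mirror images hold for all sites and edges in the window.
\begin{itemize}
\item[(R1)] If the walk crosses the edge $i$, and later crosses the edge $j$ at step $n$, then $V(j)-V(i)\le\log n+L$.
\item[(R2)] If the walk is at $x$ at a marked time and $u<x<v$, then it reaches $\{u,v\}$ within $e^{D+L}$ further steps, where
\[
D:=\max\{V(j)-V(i):u<i\le j<v,\ j\ge x\}.
\]
\item[(R3)] If in addition $\max_{u\le k<x}V(k)+L\le\max_{x\le k<v}V(k)$, then it reaches $u$ before $v$.
\item[(R4)] The set of $h\in[0,A^2]$ such that step $\lfloor e^h\rfloor$ is not low, and the walk has not left the window by then, has Lebesgue measure at most $1$.
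\end{itemize}
\end{lemma}

\begin{proof}
The statements depend on $a$ only through $A$, and each has polynomially many instances in $A$. By the Borel--Cantelli lemma, it suffices to show that each instance fails with probability at most $A^{O(1)}e^{-L}$.

The directed edge $(S(n-1),S(n))$ is a Markov chain for which the conductances form an invariant measure. So the probability of crossing $j$ a given number of steps after the first crossing of $i$ is at most $2e^{V(i)-V(j)}$. Summing over at most $e^{V(j)-V(i)-L}$ steps gives (R1). The same bound shows that the set in (R4) has expected measure at most $A^{O(1)}e^{-L}$.

For (R2), delete the edge $u$. The modified walk can be coupled with $S$ until $S$ reaches $u$, and its expected hitting time of $v$ is
\[
\sum_{j=x}^{v-1}\Bigl(1+2\sum_{u<i<j}e^{V(j)-V(i)}\Bigr)\le8A^6e^D.
\]
Now use Markov's inequality. In (R3), the probability of reaching $v$ first is $\sum_{u\le k<x}e^{V(k)}/\sum_{u\le k<v}e^{V(k)}\le2A^3e^{-L}$.
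\end{proof}

These rules do not decide between two barriers, or two bottoms, of nearly the same height. The next lemma says that such ties are broken at once. \emph{Grid points} are the multiples of $N(A)$ of absolute value at most $N(A)\log A$. After division by $\phi(a)$, they become dense in $\R$.

\begin{lemma}\label{ties}
Assume \eqref{hyp}. Almost surely for all large $a$, the following holds for all grid points $u<x$. Let $Z:=\max_{u\le k<x}V(k)$, and let $y$ be the first edge with $y\ge x$ and $V(y)\ge Z-L$. If $y$ exists, there is $y'\in(y,y+A]$ such that
\[
V(y')\ge Z+2L\qquad\text{and}\qquad|V(k)-V(y)|\le\sqrt A\quad\text{for }y\le k\le y'.
\]
The same holds for $-V$, and for the mirror images.
\end{lemma}

\begin{proof}
Let $n:=\lfloor A^{\alpha/4}\rfloor$. There are $O(\log^2A)$ pairs $u,x$, and $y$ is a stopping time for the increments of $V$ after $u$. So it is enough to show that for some $c>0$,
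\[
\PP\Bigl(\max_{0\le k\le n}|V(k)|>\sqrt A\Bigr)+\PP\Bigl(\max_{0\le k\le n}V(k)\le3L\Bigr)=O(A^{-c}).
\]
By Lemma \ref{tube}(b), the first term is $O(n/N(\sqrt A))=A^{-\alpha/4+o(1)}$.

For the second term, let $\zeta:=\inf\{k\ge1:V(k)>0\}$. The Sparre Andersen identity [\citet{Fe}, Section XII.7] states that
\[
\sum_{k\ge0}s^k\PP(\zeta>k)=\exp\sum_{k\ge1}\frac{s^k}k\PP(V(k)\le0),\qquad0<s<1.
\]
Since $\limsup\PP(V(k)\le0)<1$, the right side is $O((1-s)^{c'-1})$ for some $c'>0$. Taking $s=1-1/k$ gives $\PP(\zeta>k)=O(k^{-c'})$. Let $m:=\lceil L^2\rceil$. The $m$th strict ascending ladder epoch exceeds $n$ with probability at most $m\PP(\zeta>n/m)$. The $m$th ladder height is at most $3L$ with probability at most $e^{3L}(\ev e^{-V(\zeta)})^m$. Both bounds are $O(A^{-c})$.
\end{proof}

\section{Testing the walk---the upper bound}\label{s.upper}

From now on we assume \eqref{hyp}, except in the proof of Theorem \ref{iff}.

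\begin{proposition}\label{upper}
Almost surely, $\sup_{t\le T}|Y_a(t)|$ stays bounded as $a\to\infty$ for every $T$. Moreover, for every limit point $(\Gamma,\mu)$, the set $\Gamma$ is a band with $J(\Gamma)\le1$, and $\mu$ is a measure on $\Gamma$ with Lebesgue time marginal.
\end{proposition}

A \emph{test} consists of finitely many disjoint compact intervals $\Delta_j\subset\R\setminus\{0\}$, some of which are declared \emph{two-way}, and of numbers $0<h_j\le H$. A function \emph{passes} the test if it crosses each $\Delta_j$ away from the origin by time $h_j$, and crosses each two-way interval toward the origin by time $H$. The \emph{weight} of the test is $\sum_jc_j|\Delta_j|h_j^{-\alpha}$. Here $c_j=\lambda$ for two-way intervals, and otherwise $c_j=\kappa_\pm$ according to the sign of $\Delta_j$.

\begin{lemma}\label{test}
Almost surely, for every test of weight greater than $1$, the function $Y_a$ fails the test for all large $a$.
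\end{lemma}

\begin{proof}
Choose intervals $\Delta_j'\subset\inter\Delta_j$ with rational endpoints, and rationals $h_j'>h_j$ and $H'>H$, that form a test of weight $w>1$. Read $V$ away from the origin. Let $E_a$ be the event that on each $\phi(a)\Delta_j'$ it has rise at most $h_j'a$, and on the two-way intervals also fall at most $H'a$. By independence and Lemma \ref{conf}(a),(b),
\[
\PP(E_a)\le(\log a)^{-w+o(1)}.
\]
Hence, almost surely, only finitely many of the events $E_{\theta^n}$ occur, simultaneously for all rational $\theta>1$ and all such rational tests.

Take $\theta$ close to $1$. By regular variation, $\phi(\theta^n)\Delta_j'$ lies well inside $\phi(a)\Delta_j$ for large $a\in(\theta^{n-1},\theta^n]$. If $Y_a$ passes the original test, then (R1) shows that $E_{\theta^n}$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Tests with a single long interval give the boundedness. It follows that $\Gamma$ is bounded over bounded time intervals, that its sections are nonempty, and that $\mu$ has Lebesgue time marginal. Clearly $\mu$ is carried by $\Gamma$, and $0\in\Gamma(0)$. The sections are intervals because the jumps of $Y_a$ tend to $0$.

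Suppose that $J(\Gamma)>1$. The levels crossed toward the origin form a union of open intervals, each of which is crossed between two fixed times. Approximate this union from inside by finitely many disjoint compact intervals, each within one of these open intervals, and declare them two-way. Fill most of the remaining range with further intervals, and subdivide. As $\tau$ is monotone on each half-line, a lower Riemann sum for $J(\Gamma)$ gives a test of weight greater than $1$ in which $\Delta_j\subset\inter R(t_j)$ for some $t_j<h_j$. For $H$ large, $Y_a$ eventually passes this test along the sequence that defines $\Gamma$. This contradicts Lemma \ref{test}. So $J(\Gamma)\le1$, which also forces $\Gamma(0)=\{0\}$.
\end{proof}

\section{The shape of a limit point}\label{s.shape}

\begin{proposition}\label{shape}
Almost surely, every limit point of $(\Gamma_a,\mu_a)$ is a pattern.
\end{proposition}

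Fix an outcome for which the conclusions of Lemmas \ref{rules}, \ref{ties} and Proposition \ref{upper} hold. In this section, $a\to\infty$ along a sequence with $(\Gamma_a,\mu_a)\to(\Gamma,\mu)$. All sites that appear below lie in the window.

\begin{lemma}\label{again}
Let $s<t$ and $x_1<x_2$. If for infinitely many $a$ the path $Y_a$ goes from above $x_2$ to below $x_1$ before time $s$, then $l(t)\notin(x_1,x_2)$. The mirror image also holds.
\end{lemma}

\begin{proof}
Suppose that $x_1<l(t)<x_2$. Choose grid points $u<x$ such that
\[
u/\phi(a)\to u^*\in(x_1,l(t)),\qquad x/\phi(a)\to x^*\in(l(t),x_2).
\]
Let $v>x$ be the maximum of the walk up to the time when it reaches $u$ during the assumed descent. After its first visit to $v$, the walk reaches $u$ before $v+1$. By the mirror image of (R3), $V(v)>Z-L$, where $Z:=\max_{u\le k<x}V(k)$. So the edge $y$ of Lemma \ref{ties} exists, and $y\le v$. Let $y'$ be as in that lemma.

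Let $u\le j<x$ and $j\le i\le y'$. If $i<v$, then $V(j)-V(i)\le as+L$ by (R1). If $i\ge y$, then $V(j)-V(i)\le L+\sqrt A$. Also, $V(y')\ge Z+2L$. Apply (R3) and the mirror image of (R2) to the interval $(u,y'+1)$. They show that whenever the walk is in $(u,x]$ at a marked time, it reaches $u$ within $e^{as+o(a)}$ steps.

Since $(t,l(t))\in\Gamma$, the walk is in $(u,x]$ at some time $e^{at+o(a)}$, and hence at a marked time of this form. It is therefore at $u$ at some time $e^{at+o(a)}$. This gives $u^*\in\Gamma(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
Property (P1) follows directly from Lemma \ref{again}. If (P2) fails, then $\Gamma(t)\subset\inter R(s)$ for some $s<t$. Fix $s'\in(s,t)$. Along a subsequence, $Y_a$ crosses a neighborhood of $\Gamma(t)$ in a fixed direction before time $s'$. This also contradicts Lemma \ref{again}.

For (P3), let $(t,x)\in\supp\mu$ and $x\in\inter R(s)$, with $s<t$. By (R4), there are low steps $n=e^{at+o(a)}$ crossing edges $b$ with $b/\phi(a)\to x$. Every edge crossed up to time $n$ has potential at least $m:=V(b)-L$. Moreover, all edges in the grid interval containing $b$ have been crossed by time $e^{as+o(a)}$.

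\emph{Claim.} Suppose that the walk is at $z$ at a marked time $n_0$, that $V\le m+D$ on the edges between $z$ and $z'$, where $D\ge0$, and that $n_0+e^{D+L}\le n$. Then the walk reaches $z'$ within $e^{D+L}$ further steps.

To see this, say $z<z'$, and apply (R2) with
\[
u:=\min_{k\le n}S(k)-1,\qquad v:=\min\Bigl\{z',\ \max_{k\le n}S(k)+1\Bigr\}.
\]
The edges $i$ with $u<i<v-1$ are crossed by time $n$, so they satisfy $V(i)\ge m$. Thus the walk reaches $\{u,v\}$ within $e^{D+L}$ steps. This happens by time $n$, so the site it reaches must be $z'$. The claim follows.

Now let $s<s_1<s_2<t$ and $x'\in\Gamma(s_1)$. There are sites $z'$ with $z'/\phi(a)\to x'$ that are visited at times $e^{as_1+o(a)}$. Let $z$ be the position of the walk at a checkpoint $n_0=e^{as_2+O(1)}$. Every edge between $z$ and $z'$ is crossed at or after the first crossing of $b$, and by time $n_0$. By (R1), the claim applies with $D=as_2+o(a)$. Hence $x'\in\Gamma(s_2)$, and the sections are nondecreasing.

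Finally, suppose that $(s_1,x')\in\supp\mu$ with $s<s_1<t$ and, say, $x'>x$. There are low steps $e^{as_1+o(a)}$ crossing edges $b'$ with $b'/\phi(a)\to x'$. Let $Z$ be the minimum of $V$ on the grid interval containing $b$. Then $V(b')\le Z+L$ and $Z\le m+L$. Lemma \ref{ties} for $-V$ gives edges $y\in(b,b']$ and $y'>y$ such that
\[
V(y')\le Z-2L<m,\qquad V\le m+2L+\sqrt A\ \text{ on }[y,y'].
\]
The site $y$ is first visited by time $e^{as_1+o(a)}$. By the claim, the edge $y'$ is crossed within $e^{o(a)}$ further steps, hence before time $n$. This contradicts $V(y')<m$.
\end{proof}

\section{Building a landscape---the lower bound}\label{s.lower}

We first define a class of finite pictures. They approximate all patterns, and each of them can be forced on the walk.

A \emph{scheme} is played on a finite row of \emph{cells}. Each cell $c$ is a compact interval of length $\ell_c\ge0$ that begins where the previous cell ends. Cells of length zero are called \emph{pits}, and several pits may have the same position. There is a \emph{gate} between any two consecutive cells, and one at each end of the row.

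At time $h_0=0$ all gates are closed, and a marker sits in a pit at the origin. The \emph{pond} is the set of cells joined to the marker by open gates. The \emph{known} cells form the shortest run of cells that contains all ponds so far. At each of the times $0<h_1<\dots<h_k$, one of the following moves is made.
\begin{itemize}
\item[] \emph{Opening.} A gate between the pond and a neighboring cell is opened for good.
\item[] \emph{Jump.} The marker moves to an unknown pit on the right. This is allowed only if the pond contains the rightmost known cell. The mirror image is also a jump.
\end{itemize}
We require that every cell becomes known and that every pit receives the marker. The scheme ends at a \emph{horizon} $T=h_{k+1}>h_k$.

During \emph{stage} $i$, that is, during $[h_i,h_{i+1})$, let $Q_i$ be the pond and $\beta_i$ the pit holding the marker. The \emph{picture} of the scheme is the following element of $\mathcal X$. Its set is the union of the rectangles $[h_i,h_{i+1}]\times Q_i$ and of the vertical segments that join consecutive rectangles. Its measure is the occupation measure of the graph of the marker's position.

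Let $\tau_c$ be the time at which $c$ becomes known. A cell of positive length is \emph{wet} if it belongs to one of $Q_0,\dots,Q_k$, and \emph{dry} otherwise. The \emph{cost} of the scheme is
\begin{equation}\label{cost}
\sum_{c\text{ wet}}\lambda\,\ell_c\tau_c^{-\alpha}+\sum_{c\text{ dry}}\kappa_\pm\,\ell_c\tau_c^{-\alpha},
\end{equation}
where the sign is that of the cell.

\begin{lemma}\label{approx}
Every element of $\mathcal K$ is a limit of pictures of schemes whose costs are less than $1$ and whose horizons tend to infinity.
\end{lemma}

This deterministic lemma is proved in Section \ref{s.approx}. The present section is devoted to the following statement.

\begin{proposition}\label{lower}
Fix a scheme with cost less than $1$ and horizon $T$. Almost surely, some limit point of $(\Gamma_a,\mu_a)$ agrees with its picture over the time interval $[0,T)$.
\end{proposition}

\subsection*{The water levels}

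Add a cell at each end of the row. Prolong the scheme by openings at times $h_{k+1}<\dots<h_m$ until the pond is the whole row. Since gates never close, a later pond either contains $Q_i$ or shares no cell with it. For $i<m$, let $i^*$ be the first $j>i$ with $Q_j\supset Q_i$. Define water levels, backward in time, by
\[
w_m:=0,\qquad w_i:=w_{i^*}-(h_{i+1}-h_i).
\]
The later ponds that contain $Q_i$ are those of the stages $i^*,i^{**},\dots$. So if $i<j$ and $Q_i\subset Q_j$, then $w_j-w_i$ is the total duration of those stages among $i,\dots,j-1$ whose pond contains $Q_i$. In particular,
\begin{equation}\label{levels}
h_{i+1}-h_i\le w_j-w_i\le h_j-h_i.
\end{equation}
The second inequality is an equality exactly when none of the moves $i+1,\dots,j$ is a jump.

For a gate $e$ opened at time $h_j$, put $W(e):=w_j$. For a cell $c$ that first belongs to the pond in stage $j$, put $W(c):=w_j$ and $B(c):=W(c)-\tau_c$. Note that $B(c)\ge w_j-h_j$, with equality for pits. For $i\le k$, we read off the following from \eqref{levels}.
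\begin{itemize}
\item[(W1)] $B(\beta_i)=w_i-h_i$. The cells and the open gates of $Q_i$ have $W\le w_i$. The two gates that bound $Q_i$ have $W\ge B(\beta_i)+h_{i+1}$.
\item[(W2)] The cells of $Q_i$ have $B(c)\ge B(\beta_i)$, with strict inequality for pits other than $\beta_i$.
\end{itemize}

Suppose that move $i+1$ is a jump to the right. Let $e_0,\dots,e_p$ be the gates from $Q_i$ to $\beta_{i+1}$, in left-to-right order. They are all closed at the time of the jump. As long as one of them is closed, the marker stays to its right, because a jump to the left requires the pond to contain the leftmost known cell. Hence these gates are opened in the order $e_p,\dots,e_0$, and the left gate of $Q_i$ is opened later still. The ponds produced by these openings are nested, and $e_0$ is opened at stage $i^*$. Therefore:
\begin{itemize}
\item[(W3)] $W(e_p)<\dots<W(e_0)=B(\beta_i)+h_{i+1}$, and the left gate of $Q_i$ has $W>W(e_0)$. The cell $c$ between $e_{q-1}$ and $e_q$ has $W(c)=W(e_q)$ and $\tau_c=h_{i+1}$.
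\end{itemize}

\subsection*{Construction}

Fix a small $\delta>0$, and let $U:=V/a$. A \emph{ramp from $w$ to $w'$} is a stretch of $N(a)$ steps on which $U$, measured from its initial value, stays within $\delta$ of the linear function that goes from $0$ to $w'-w$.

Each cell is represented by a stretch of the potential, and each gate by the edge where two stretches meet. For the initial pit, take an integer $1\le K\le N(a)$ and require
\begin{equation}\label{core}
|U|\le\delta\quad\text{on }[-K,K].
\end{equation}
On each side, this interval is followed by a ramp from $B(\beta_0)$ to the height $W$ of the gate on that side. The \emph{bottom} of this pit is the first edge that the walk crosses.

The other stretches are laid down in order, and are read away from the origin. For a cell $c$ with inner gate $e$ and outer gate $e'$, we require the following.
\begin{itemize}
\item[] \emph{Pit.} A ramp from $W(e)$ to $B(c)$, then a ramp from $B(c)$ to $W(e')$. The edge where they meet is the \emph{bottom} of the pit.
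\item[] \emph{Wet cell.} Let $d:=(\tau_c-\sqrt\delta)/2$. A ramp from $W(e)$ to $W(c)-d$, then $\lfloor\ell_c\phi(a)\rfloor$ steps on which $U$ stays within $d$ of its initial value, then a ramp from $W(c)-d$ to $W(e')$.
\item[] \emph{Dry cell.} A ramp from $0$ to $-\tau_c$, then $\lfloor\ell_c\phi(a)\rfloor$ steps on which $U$ has rise at most $\tau_c$.
\end{itemize}
After division by $\phi(a)$, each stretch converges to its cell. Below, the constants in $O(\delta)$ depend only on the scheme.

A pond $Q_i$ with $i\le k$ contains no dry cell. So, by (W1) and (W2), the following holds on $Q_i$, up to an additive constant and errors $O(\delta)$.
\begin{itemize}
\item[(U1)] $U=W$ at the gates. Also $U\ge B(\beta_i)$, with equality at the bottom of $\beta_i$, and $U\ge B(\beta_i)+\sqrt\delta$ outside $\beta_i$. Finally, $U\le B(\beta_i)+h_i$ except on the two outermost ramps, which climb to the gates that bound $Q_i$.
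\end{itemize}
We also have the following statement and its mirror image.
\begin{itemize}
\item[(U2)] If move $i+1$ is a jump to the right, the rise of $U$ from the left gate of $Q_i$ to the bottom of $\beta_{i+1}$ is at most $h_{i+1}+O(\delta)$.
\end{itemize}
Indeed, by (U1) and (W3), this bound on the rise holds within $Q_i$, within each cell that is jumped over, and on the first ramp of $\beta_{i+1}$. On each of these pieces other than $Q_i$, the function $U$ exceeds its initial value by at most $O(\delta)$. So the rises do not add up.

\subsection*{The behavior of the walk}

Suppose that the potential is as above, that $a$ is large, and that (R1)--(R4) hold. In this subsection, time $h$ means step $e^{ah}$.

We show by induction that the bottom of $\beta_i$ is crossed by time $h_i+O(\delta)$. This is clear for $i=0$, and an opening does not change $\beta_i$. Suppose that move $i+1$ is a jump to the right. By (R2) and (U2), after first crossing the bottom of $\beta_i$, the walk crosses either the left gate of $Q_i$ or the bottom of $\beta_{i+1}$ by time $h_{i+1}+O(\delta)$. For small $\delta$, the first possibility is excluded by (R1) and the strict inequality for the left gate in (W3). This completes the induction.

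By (R1) and (W1), once the walk has crossed the bottom of $\beta_i$, it cannot leave $Q_i$ before time $h_{i+1}-O(\delta)$. So, for a large constant $C$, the walk is in $Q_i$ during
\[
D_i:=[h_i+C\delta,\ h_{i+1}-C\delta].
\]
Between $D_i$ and $D_{i+1}$, it stays in the convex hull of $Q_i\cup Q_{i+1}$.

Take a checkpoint $n$ such that the steps $n$ and $2n$ both fall in $D_i$, and a site $z$ of $Q_i$ that is not on the two outermost ramps. Apply (R2), or its mirror image, between $z$ and the gate that bounds $Q_i$ on the other side of $S(n)$. By (U1), the walk reaches $z$ or crosses that gate within $e^{a(h_i+O(\delta))}\le n$ steps. It cannot cross the gate, so it reaches $z$. Thus the graph fills $D_i\times Q_i$ in the limit.

Finally, for small $\delta$, (U1) shows that every low step during $D_i$ takes place in the pit $\beta_i$. By (R4), the walk is in this pit at all times in $D_i$ outside a set of measure at most $1/a$.

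\subsection*{The probability of the landscape}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\Sigma_\delta$ be the sum \eqref{cost} with each $\tau_c$ replaced by $\tau_c-\sqrt\delta$. For small $\delta$, choose $\gamma>1$ with $\gamma\Sigma_\delta<1$. Put $a_n:=\exp(n^\gamma)$ and $K_n:=\lceil N(a_n)\log a_n\rceil$, and use the construction with $a=a_n$ and $K=K_{n-1}$. By regular variation,
\[
K_{n-1}/N(a_n)=O\bigl(n^\gamma(a_{n-1}/a_n)^{\alpha/2}\bigr),
\]
which is summable. By Lemma \ref{tube}(b), almost surely \eqref{core} holds for all large $n$.

Let $E_n$ be the event that all the other requirements hold. For large $n$, it depends only on the increments of $V$ inside $[-K_n,K_n]$ and outside $[-K_{n-1},K_{n-1}]$. So these events are independent. Each of them is an intersection of independent requirements, and Lemmas \ref{tube}(a) and \ref{conf}(a),(c) give
\[
\PP(E_n)\ge\exp\bigl(-(\Sigma_\delta+o(1))\log\log a_n\bigr)=n^{-\gamma\Sigma_\delta+o(1)}.
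\]
Hence $E_n$ occurs infinitely often.

Along these scales we obtain a limit point that agrees with the picture over the interior of each $D_i$. Between $D_i$ and $D_{i+1}$, its sections cover exactly the convex hull of $Q_i\cup Q_{i+1}$, and before $D_0$ they equal $\{0\}$. Let $\delta\to0$ along a sequence, and use the compactness of the set of limit points.
\end{proof}

\section{The limit points of the walk}\label{s.limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{upper} and \ref{shape}, all limit points lie in $\mathcal K$. The set of limit points is closed. By Lemma \ref{approx} and Proposition \ref{lower}, it almost surely contains any given element of $\mathcal K$. Apply this to a countable dense subset of $\mathcal K$. The last assertion follows from the compactness of $\mathcal X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{occ}]
Let $\mu$ have Lebesgue time marginal, and let $Z(t)$ be the section of its support at time $t$. Assume that the support is bounded over bounded time intervals and that $Z(0)=\{0\}$. This holds for the measure of a pattern, and also when $\mu\in\mathcal M$ and $I(\mu)\le1$. The convex hulls of the sets $Z(t)$ form a band $\Gamma^\mu$, whose range we call $R^\mu$. Since $R^\mu$ has countably many jumps, $\mu$ belongs to $\mathcal M$ exactly when
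\begin{equation}\label{mono}
Z(t)\cap\inter R^\mu(s)=\emptyset\qquad\text{for all }s<t.
\end{equation}

Assume \eqref{mono}. Then (P1) and (P2) hold for $(\Gamma^\mu,\mu)$, and (P3) is vacuous. Moreover, $R^\mu(t-)=[-g(t),f(t)]$. A level $x>0$ is crossed downward exactly when $x<f(t)$ for some $t$ with $\min Z(t)\le0$, that is, when $x<f(s_-)$. The mirror image also holds. A change of variables gives $J(\Gamma^\mu)=I(\mu)$. So every $\mu\in\mathcal M$ with $I(\mu)\le1$ is a limit point.

Conversely, let $(\Gamma,\mu)\in\mathcal K$. Since $\Gamma^\mu\subset\Gamma$, we have $J(\Gamma^\mu)\le J(\Gamma)\le1$, and it remains to check \eqref{mono}. Suppose that $x\in Z(t)\cap\inter R^\mu(s)$ with $s<t$, and let $s_0$ be the infimum of such $s$. By (P3), $\mu$ is carried by $x$ over $(s_0,t)$. Each support point at time $s_0$ is a limit of support points at other times. So $R^\mu(s)$ is the convex hull of $x$ and $R^\mu(s_0-)$, where $R^\mu(0-):=\{0\}$. But $x$ is not interior to $R^\mu(s_0-)$, so it is not interior to this hull. This is a contradiction.
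\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
If $\ev\xi_1=0$ and $\ev\xi_1^2=\sigma^2\in(0,\infty)$, Corollary \ref{occ} shows that the limit set is $\{\mu\in\mathcal M:\sigma^2I(\mu)\le1\}$. This equals $\mathcal K_0$ exactly when $\sigma=1$. If $\xi_1\equiv0$, then $S$ is simple random walk. The measures then tend to zero in probability, so the zero measure is a limit point, and it is not in $\mathcal K_0$.

Some elements of $\mathcal K_0$ charge both open half-planes. We show that in the remaining cases no limit point does. If $\xi_1$ has a finite nonzero mean, this holds because the walk is transient [\citet{So}].

Suppose that $\ev\xi_1^2=\infty$. If a limit point charges both open half-planes, then for some $\eps>0$ and infinitely many powers $a$ of $2$, the walk visits both of the sites $\pm\lfloor\eps a^2\log\log a\rfloor$ by time $e^a$. It then crosses the interval between the origin and one of these sites in both directions. By (R1), the oscillation of $V$ on the edges of this interval is at most $2a$.

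The concentration inequality of \citet{Es} states that, for an absolute constant $C$ and all $\rho>0$,
\[
\sup_x\PP(x\le V(n)\le x+\rho)\le C\rho\,\bigl(n\,\ev\min\{(\xi_1-\xi_2)^2,\rho^2\}\bigr)^{-1/2}.
\]
So $\PP(|V(\lfloor\eps a^2\rfloor)|\le2a)\to0$. Cut each of the two intervals into blocks of length $\lfloor\eps a^2\rfloor$. We see that, for large $a$, the oscillation bound has probability at most $(\log a)^{-2}$. This is summable over powers of $2$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Let $(\Gamma,\mu)\in\mathcal K$ and $R(1)=[-y,x]$. If $r(2)\ge0$, then all of $(-y,0)$ is crossed upward, so $\kappa_+x+\lambda y\le J(\Gamma)\le1$. Otherwise $l(2)<0$, and $\lambda x+\kappa_-y\le1$ in the same way. By Theorem \ref{main}, every limit point in the corollary is bounded coordinatewise by such a pair $(x,y)$. This proves one inclusion.

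Now let $\kappa_+x+\lambda y<s^\alpha<1$. Let $\Gamma(t)$ be $\{0\}$ for $t<s$, $[-y,x]$ for $t=s$, and $\{x\}$ for $t>s$. With the only possible $\mu$, this is a pattern, and $J(\Gamma)=(\kappa_+x+\lambda y)s^{-\alpha}<1$. So $(x,y)$ is a limit point. The mirror image of this argument and the closedness of the limit set give the other inclusion.
\end{proof}

\section{The cost of confinement}\label{s.conf}

The functionals $\rise_t$, $\fall_t$ and $\osc_t$ are continuous in the Skorokhod topology on $[0,t]$. So is the uniform distance to a continuous function. We use this freely to pass between $X$ and $V$.

\begin{lemma}\label{tube}
Let $C,\delta>0$. There are $c,C'>0$ such that, for all large $a$:
\begin{itemize}
\item[(a)] for $|y|\le C$, the first $N(a)$ steps of $V/a$ form a ramp from $0$ to $y$ with probability at least $c$, and $\PP(\sup_{t\le1}|X(t)-yt|<\delta)\ge c$;
\item[(b)] $\PP(\max_{0\le k\le n}|V(k)|>\delta a)\le C'n/N(a)$ for $1\le n\le N(a)$.
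\end{itemize}
\end{lemma}

\begin{proof}
Consider a L\'evy process that has infinite variation, or has arbitrarily small jumps of both signs. It stays in any given neighborhood of $0$ up to time $1$ with positive probability. This is due to \citet{Sm}; see Proposition 1.1 of \citet{AD}. The process $X(t)-yt$ has infinite variation if $\alpha\ge1$. If $\alpha<1$, it has arbitrarily small jumps of both signs by \eqref{hyp}. Part (a) follows by taking $y$ in a finite net and using weak convergence.

Let $q$ be the probability in (b). If $|V|\le\delta a/2$ on $[0,N(a)]$, then the event in (b) fails for the increments in each of $\lfloor N(a)/n\rfloor$ disjoint blocks. By (a), $(1-q)^{\lfloor N(a)/n\rfloor}$ is bounded below, which gives (b).
\end{proof}

We will twice use the following \emph{gluing rule}. Suppose that a path is cut into pieces, each of which has rise at most $h$, stays below its initial value plus $h-2\delta$, and ends below its initial value and within $2\delta$ of its infimum. Then the whole path has rise at most $h$.

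\begin{lemma}\label{const}
The limits defining $\kappa_\pm$ and $\lambda$ exist, and $0<\kappa_\pm<\lambda<\infty$. For standard Brownian motion, $\kappa_\pm=\pi^2/8$ and $\lambda=\pi^2/2$.
\end{lemma}

\begin{proof}
The three probabilities are submultiplicative in $t$, and less than $1$ for large $t$. So the limits exist and are positive. Using Lemma \ref{tube}(a) to steer $X$ back near $0$ in each unit of time gives $\lambda<\infty$.

Brownian motion stays in an interval of length $d$ with exponential rate $\pi^2/(2d^2)$. By L\'evy's theorem, $\rise_tX$ has the law of $\sup_{[0,t]}|X|$, which gives $\kappa_\pm$. A path with oscillation less than $1$ stays in one of finitely many fixed intervals of length $1+\delta$, and letting $\delta\to0$ gives $\lambda$.

By symmetry, it remains to prove $\kappa_+<\lambda$. Let $u_n:=\PP(\osc_nX<1)$, so that $u_n\ge e^{-\lambda n}$ by submultiplicativity. Call a path on $[0,n]$ \emph{good} if
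\[
\osc_nX<1,\qquad\sup_{[0,n]}X-X(0)<1-3\delta,\qquad X(n)-\inf_{[0,n]}X<1-3\delta,
\]
and let $v_n$ be the probability of this event. Suppose that $\osc_{n+2}X<1$ and that the part over $[1,n+1]$ is not good. Then the increments over the last unit of time, or the time-reversed increments over the first, stay below $3\delta$. Hence
\[
u_{n+2}\le v_n+2\eta u_n,\qquad\eta:=\PP\Bigl(\sup_{[0,1]}X\le3\delta\Bigr).
\]
By scaling and Blumenthal's zero--one law, $\eta\to0$ as $\delta\to0$. Fix a small $\delta$ with $2\eta<e^{-2\lambda}$. Then $\sum_nv_nz^n\to\infty$ as $z\uparrow e^\lambda$.

A \emph{drop} is a unit time interval on which the increments stay within $\delta$ of $t\mapsto-2t$. It has probability $c>0$. Consider the paths on $[0,n]$ that split into pieces, each made of a good path of integer duration followed by a drop. The splitting is unique, because the drops are exactly the intervals $[j,j+1]$ with oscillation at least $1$. So the probabilities of these events have generating function $\sum_{j\ge0}(cz\sum_nv_nz^n)^j$, which diverges for some $z<e^\lambda$. By the gluing rule, these paths have rise at most $1$. By scaling, $\PP(\rise_nX\le1)$ also has exponential rate $\kappa_+$. Thus $e^{\kappa_+}\le z<e^\lambda$.
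\end{proof}

In the next lemma, part (a) is due to \citet{Sg}, and part (c) goes back to \citet{Mo}. Part (b) adapts the Brownian estimate of \citet{CV}. The same statements hold for $-V$, with $\kappa_-$ in place of $\kappa_+$.

\begin{lemma}\label{conf}
Let $\ell,h,H>0$, let $m\sim\ell\phi(a)$, and put $M:=\log\log a$. As $a\to\infty$,
\begin{align*}
\text{\rm(a)}\quad&\lim M^{-1}\log\PP(\rise_mV\le ha)=-\kappa_+\ell h^{-\alpha},\\
\text{\rm(b)}\quad&\limsup M^{-1}\log\PP(\rise_mV\le ha,\ \fall_mV\le Ha)\le-\lambda\ell h^{-\alpha},\\
\text{\rm(c)}\quad&\liminf M^{-1}\log\PP\Bigl(\max_{0\le k\le m}|V(k)|\le ha/2\Bigr)\ge-\lambda\ell h^{-\alpha}.
\end{align*}
\end{lemma}

\begin{proof}
A \emph{block} consists of $tN(a)$ steps, where $t$ is a fixed integer. In each part we let $a\to\infty$, then $t\to\infty$, then $\delta\to0$. By scaling, replacing the threshold $1$ by $h$ in the definitions of $\kappa_\pm$ and $\lambda$ multiplies them by $h^{-\alpha}$.

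(a) Cutting the path into blocks bounds the upper limit by $(\ell/t)\log\PP(\rise_tX\le h)$. For the lower bound, alternate blocks on which $V/a$ has rise less than $h-3\delta$ with ramps from $0$ to $-h$. By the gluing rule, the lower limit is at least
\[
\frac\ell{t+1}\log\bigl(c\,\PP(\rise_tX<h-3\delta)\bigr),
\]
where $c>0$ does not depend on $t$.

(b) There are $n\sim\ell M/t$ blocks. On the event in question, the running minimum of $V$ decreases by at most $Ha$ in total. So it decreases by more than $\delta a$ in at most $H/\delta$ blocks. In every other block, the oscillation is at most $(h+\delta)a$. There are at most $(n+1)^{H/\delta}=e^{o(M)}$ choices for the exceptional blocks. Hence the upper limit is at most $(\ell/t)\log\PP(\osc_tX\le h+\delta)$.

(c) If $\osc_tX<h-6\delta$, then $\sup_{[0,t]}|y+X|<h/2-2\delta$ for some $y\in\delta\mathbb Z$ with $|y|<h/2-2\delta$. So, for one such $y$, the latter event has probability at least $c\,\PP(\osc_tX<h-6\delta)$, with $c>0$ independent of $t$. Alternate ramps from the current value of $V/a$ to $y$ with blocks whose increments satisfy this event. Then $|V/a|\le h/2$ throughout. By Lemma \ref{tube}(a), the lower limit is at least
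\[
\frac\ell{t+1}\log\bigl(c'\,\PP(\osc_tX<h-6\delta)\bigr),
\]
with $c'>0$ independent of $t$.
\end{proof}

\section{Patterns and schemes}\label{s.approx}

\begin{proof}[Proof of Lemma \ref{approx}]
Fix $(\Gamma,\mu)\in\mathcal K$ and write $R(t)=[G(t),F(t)]$. Call $t>0$ \emph{regular} if $F$ and $G$ are left continuous at $t$. All but countably many times are regular. Since $\supp\mu$ is closed and bounded over bounded time intervals, each of its sections is nonempty. Fix an integer $n\ge2$, and let $\eps:=1/n$.

\medskip
\emph{Step 1: sampling the pattern.} Cut $[0,n)\times\R$ into half-open square boxes of side $\eps$. Choose finitely many times in $(0,n)$ whose sections are $\eps$-dense in the part of $\Gamma$ over $[0,n)$. In each box of positive mass, choose a point of $\supp\mu$ with a regular time, keeping all chosen times distinct. Finally, add a regular time just before each chosen irregular time, and another just after it, as specified below.

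List the resulting times as $0=t_0<t_1<\cdots$. We attach to them intervals and points $x_i\in P_i\subset\Gamma(t_i)$, starting with $P_0=\{0\}$ and $x_0=0$. If $t_i$ is regular, let $P_i:=\Gamma(t_i)$ and take $(t_i,x_i)\in\supp\mu$. If $t_i$ was chosen for a box, use the point chosen there.

Suppose that $t=t_i$ is irregular. By (P2), there are regular times $t'\downarrow t$ with $r(t')=F(t')$, or else with $l(t')=G(t')$. We describe the first case, the second being its mirror image. Take $t_{i+1}$ to be such a time $t'$, and put
\[
P_i:=[l(t),F(t-)],\qquad
x_i:=\begin{cases}x_{i+1}&\text{if }G(t)<x_{i+1}<F(t-),\\F(t-)&\text{otherwise.}\end{cases}
\]
Since $\Gamma$ is closed, $l(t)\le F(t-)$ and $r(t)=F(t)$. So $P_i\subset\Gamma(t)$, and $\Gamma(t)$ lies in the convex hull of $P_i\cup P_{i+1}$. In the first case of the definition of $x_i$, (P3) shows that $\mu$ is carried by $x_{i+1}$ over $(t,t_{i+1})$. Then $(t,x_i)\in\supp\mu$, and in particular $x_i\in P_i$.

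Let $H_i$ be the convex hull of $P_0\cup\dots\cup P_i$. The samples have the following properties.
\begin{itemize}
\item[(S1)] Each interior point of $P_i$ is crossed in both directions by every time $s>t_i$.
\item[(S2)] For $s<t_i$, the level $\min P_i$ is not crossed downward by time $s$, and $\max P_i$ is not crossed upward by time $s$.
\item[(S3)] If $x_i\in\inter H_{i-1}$, then $x_i=x_{i-1}$ and $P_i\supset P_{i-1}$.
\end{itemize}
For regular $t_i$, (S1) holds because $\Gamma(t_i)\subset[G(t_i-),F(t_i-)]$. For irregular $t_i=t$, the interior points are crossed downward by time $t$, and upward between $t$ and each of the times $t'$. Property (S2) follows from (P1), since $F(t-)$ is not crossed before time $t$.

For (S3), suppose first that $t_{i-1}$ is regular. Then $x_i\in\inter R(s)$ for some $s<t_{i-1}$. In particular $x_i\ne F(t_i-)$, so $(t_i,x_i)\in\supp\mu$. By (P3) and the closedness of $\Gamma$, we have $x_{i-1}=x_i$ and
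\[
P_{i-1}\subset\Gamma(t_i)\cap[G(t_i-),F(t_i-)]\subset P_i.
\]
Next suppose that $t=t_{i-1}$ is irregular. Then $G(t)<x_i<F(t-)$, so $x_{i-1}=x_i$ by definition. Since $l(t_i)\le x_i<F(t-)$, property (P1) gives $l(t_i)\le l(t)$. Also $r(t_i)=F(t_i)\ge F(t-)$. Thus $P_i\supset P_{i-1}$.

\medskip
\emph{Step 2: the moves.} The cells of positive length are the intervals between consecutive members of the set formed by the points $x_i$ and the endpoints of the $P_i$. There is an initial pit at $0$. Further pits will be inserted outside the known cells as they are needed, which does not affect earlier moves. Note that in any scheme the pond always contains the leftmost or the rightmost known cell.

We play one round of moves for each $i\ge1$. After round $i$, the marker will be at $x_i$, the pond will cover exactly $P_i$, and the known cells will cover exactly $H_i$. Moreover, the interior points of all ponds so far will be crossed by $\Gamma$ in both directions by every time $s>t_i$.

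If $x_i\notin\inter H_{i-1}$, round $i$ begins by moving the marker. Say $x_i\ge\max H_{i-1}$. Open gates to the right until the pond contains the rightmost known cell. Then insert a pit at $x_i$, to the right of the known cells, and jump to it.

If any opening was needed here, the pond contained the leftmost known cell, so $\min P_{i-1}=\min H_{i-1}$. In this case, every $z\in\inter H_{i-1}$ is crossed upward by time $t_i$. It is also crossed downward by some time before $t_i$, because either $z\in\inter P_{i-1}$, or $z<\max P_j$ for some $j<i-1$. So the ponds just created have the required property.

Whether or not the marker has moved, it is now at $x_i$ and the pond covers a subinterval of $P_i$; in the second case this is (S3). Open the left gate of the pond as long as the pond does not reach $\min P_i$. Then do the same on the right with $\max P_i$.

These openings never carry the pond beyond $P_i$. Indeed, each of them absorbs a single cell or a former pond. The interior of a single cell contains no endpoint of $P_i$. The interior of a former pond absorbed on the left is crossed downward before time $t_i$, so by (S2) it does not contain $\min P_i$. The same argument works on the right, where after a jump to the right only unknown cells are absorbed. Hence the round ends with the pond covering exactly $P_i$. By (S1), the new ponds have the required property too.

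\medskip
\emph{Step 3: the times and the cost.} Play the rounds with $t_i\in[(j-1)\eps,j\eps)$ during $(j\eps,(j+1)\eps)$, and take the horizon to be $n+\eps$. After a round that belongs to a box, wait $1-\eps$ times the mass of that box. This is possible because the masses in a column of boxes add up to $\eps$.

A cell that becomes known in round $i$ lies in $R(t_i)$, so $\tau_c\ge\tau$ on it. In the interior of a wet cell, $c_\Gamma=\lambda$. Therefore the cost \eqref{cost} is at most $J(\Gamma)\le1$.

During round $i$, the picture covers exactly the convex hull of $P_{i-1}\cup P_i$, which is contained in $\bigcup_{t_{i-1}\le t\le t_i}\Gamma(t)$. By the choice of the samples, the set of the picture is within Hausdorff distance $O(\eps)$ of the part of $\Gamma$ over $[0,n)$. The waiting periods account for a proportion $1-\eps$ of the time, and they move the mass of each box by $O(\eps)$. So the pictures converge to $(\Gamma,\mu)$ as $n\to\infty$. Finally, multiply all positions by $1-\eps$. This preserves the convergence and makes the cost less than $1$.
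\end{proof}

\end{document}
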